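\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathrm{err}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
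\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Resolution of Computerized Tomography with Random Views}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how finely an object in the unit ball of $\bR^n$, $n\ge3$, can be reconstructed from noisy, discretized X-ray projections at $N$ known, independently drawn directions. For uniform directions in $\bR^3$, we find the exact asymptotic minimax error over a Sobolev ball of order $s$, throughout the regime in which the number of views is the limiting factor. At noise level $N^{-s-1/2-\alpha}$ it equals $(\alpha N/(\alpha+2))^{-s}$. Kernel reconstruction attains it, with a final low-pass filter when the noise is Gaussian. For every dimension and every continuous viewing density, we show that the recoverable bandwidth approaches $\kappa N$ as $\alpha$ grows, where $\kappa\le1$ is explicit and equals one for uniform directions. This extends the Crowther criterion beyond tilt series. The results rest on a sampling theorem for random great spheres. In particular, polynomials of degree $tN$ on $\bS^2$, $t<1$, are controlled by their values on $N$ uniformly random great circles with best constant $N^{2t/(1-t)+o(1)}$.
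\end{abstract}

\section{Introduction}
The aim of this paper is to determine the resolution that can be reached in tomography from a finite number of irregularly placed views. We work in dimension three and higher, with a continuum object and with discrete, noisy data. The answer is an explicit function of the number of views, their distribution and the noise level.

The X-ray transform of $f:\bR^n\to\bR$ at orientation $R\in SO(n)$ is $\sP_Rf(\mathbf{x})=\int_\bR f(R^\top[\mathbf{x}:z])\rd z$, where $[\mathbf{x}:z]$ joins $\mathbf{x}\in\bR^{n-1}$ and $z\in\bR$. An object $f^0$ supported in the unit ball is observed through
\begin{equation}\label{eq:model}
y_{ij}=\sP_{R_i}f^0(\mathbf{x}_j)+\eps_{ij},\qquad 1\le i\le N,\quad 1\le j\le M.
\end{equation}
Yun and Panaretos \cite{YP} proposed to recover $f^0$ by \emph{Kernel Reconstruction} (KR),
\begin{equation}\label{eq:KR}
\hat f^\nu=\operatorname*{arg\,min}_{f\in\bH}\ \sum_{i,j}\big(y_{ij}-\sP_{R_i}f(\mathbf{x}_j)\big)^2+\nu\|f\|_\bH^2,
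\end{equation}
where $\bH$ is a Reproducing Kernel Hilbert Space (RKHS). They reduced \eqref{eq:KR} to a finite linear system, in any dimension and for any orientations, and found that it performs well with random angles. They also computed its worst-case error in the norm of $\bH$. That error cannot tend to zero, since part of $\bH$ is invisible to the data. It therefore remained to understand how accurate the reconstructed image is, how the accuracy depends on the views, and whether another method could do better.

The classical answer concerns $N$ equally spaced views about one axis. By the \emph{Crowther criterion} \cite{BR,CDK}, these resolve frequencies up to $N$, which corresponds to an error $N^{-s}$ for objects of smoothness $s$. Our main result gives the counterpart for uniformly random views in $\bR^3$. If the root mean square of the $\eps_{ij}$ is at most $N^{-s-1/2-\alpha}$, with $\alpha>0$, and the mesh is fine enough, then the best possible worst-case $\cL_2$ error satisfies
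\begin{equation}\label{eq:headline}
\err_N=(1+o_{\bP}(1))\left(\frac{\alpha}{\alpha+2}\,N\right)^{-s}.
\end{equation}
The same formula holds for Gaussian noise of fixed variance when $M=N^{2s+1+2\alpha+o(1)}$ and $\alpha>1$. We compare the results with earlier work in four respects.

\begin{itemize}
\item \textit{The error is determined exactly, and KR attains it}: Logan \cite{Logan}, Louis \cite{Louis} and Maass \cite{Maass} studied the frequency content of the objects that finitely many noiseless views cannot see. Sobolev error estimates go back to Natterer \cite{Nat80,Nat}, and aliasing for equally spaced planar views is analyzed in \cite{Stef}. Minimax rates are known when the directions are sampled densely \cite{JS} or leave a fixed gap \cite{Chol}. For random views, error and sample size bounds have been obtained for convex regularization \cite{BBHR}, for sparse objects \cite{AFST} and for random fields \cite{YCP}. To our knowledge, \eqref{eq:headline} is the first exact minimax result for three-dimensional tomography limited by a finite number of random views.

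\item \textit{The cost of randomness is a factor $1+2/\alpha$ in the number of views}: Random sampling inequalities with bounded constants typically need logarithmic oversampling, because random samples leave holes; see \cite{FHJU} for points on the sphere. We work without that oversampling. The constant then grows like a power of $N$, and we find the power. It is determined by rare regions of Fourier space that are crossed too seldom, according to an explicit profile. These are more harmful than the largest empty region.

\item \textit{The Crowther criterion extends to every dimension and every continuous viewing density}: Conditioning changes from polynomial to exponential at bandwidth $\kappa N$, with $\kappa$ given by \eqref{eq:kappa}. Orlov's completeness condition \cite{Orlov} is the statement $\kappa>0$. In cryo-electron microscopy, a viewing distribution is commonly assessed by how densely its slices cover Fourier space \cite{BL}. The constant $\kappa$ is a different quantity: at each frequency, it counts crossings only along the most favorable tangent direction.

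\item \textit{The sampling problem is solved on a complex line}: Jensen's formula along real lines gives sharp sufficient conditions for sampling along deterministic surfaces \cite{JMV}, and directional densities govern sampling on complex hypersurfaces \cite{OSV}. Spherical curves with optimal order of length are constructed in \cite{EGK}. To obtain the exact exponent for random great circles, we restrict polynomials to a complex line lying in the complexified sphere. The extremal problem on that line reduces to a form of the Schwarz lemma.
\end{itemize}

The remaining sections are arranged as follows. Section~\ref{sec:prelim} collects notation and standard facts. Section~\ref{sec:res} states the resolution theorems, reduces them to a sampling problem, and gives examples. Section~\ref{sec:samp} solves the sampling problem, and Section~\ref{sec:end} records what remains open. All proofs are in the appendix.

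\section{Preliminaries}\label{sec:prelim}
We fix $n\ge3$ and $s>n/2$, and use the following notation.
\begin{itemize}
\item $\bB^n$ is the closed unit ball and $\bS=\bS^{n-1}$ is the unit sphere, with its surface measure.
\item $\cF$ is the unitary Fourier transform, and $\sL_\Omega f=\cF^{-1}(1_{\{|\xi|\le\Omega\}}\cF f)$ is the low-pass filter.
\item $v_i=R_i^\top e_n$ is the $i$th viewing direction, $Z_i=\bS\cap v_i^\perp$ is its great sphere, and $Z=\bigcup_iZ_i$.
\item $\Pi_m$ is the space of complex polynomials of degree at most $m$ restricted to $\bS$. We write $\|q\|_\bS$ and $\|q\|_Z$ for the maximum of $|q|$ on $\bS$ and on $Z$.
\item $\lesssim$ denotes inequality up to a constant that depends only on fixed parameters, and $c>0$ denotes such a constant. An event holds \emph{with high probability} if its probability tends to one as $N\to\infty$.
\end{itemize}

\subsection{The X-ray Transform}
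Let $\bH$ be the space of real functions supported in $\bB^n$ with
\[
\|f\|_\bH^2=\|f\|_{H^s}^2=\int(1+|\xi|^2)^s|\cF f(\xi)|^2\rd\xi<\infty .
\]
This is an RKHS with a continuous rotation-invariant kernel, so \eqref{eq:KR} is computed by the representer theorem of \cite{YP}. Clearly $\|f-\sL_\Omega f\|_{\cL_2}\le\Omega^{-s}\|f\|_\bH$. The Fourier slice theorem \cite{Nat} states that
\begin{equation}\label{eq:FST}
\cF(\sP_Rf)(\xi')=\sqrt{2\pi}\,\cF f(R^\top[\xi':0]),\qquad \xi'\in\bR^{n-1}.
\end{equation}
Thus the views reveal $\theta\mapsto\cF f(r\theta)$ on $Z$, for every radius $r$. By the Cauchy--Schwarz inequality along the rays, $\|\sP_Rf\|_{H^s}\le\sqrt2\|f\|_\bH$.

The mesh is $\{\mathbf{x}_j\}=\Delta\bZ^{n-1}\cap\bB^{n-1}$ with $\Delta\le1$, so that $M\asymp\Delta^{1-n}$. For $g\in H^s(\bR^{n-1})$ supported in $\bB^{n-1}$,
\begin{equation}\label{eq:grid}
\Big|\,\|g\|_{\cL_2}-\Big(\Delta^{n-1}\sum_j|g(\mathbf{x}_j)|^2\Big)^{1/2}\Big|\lesssim\Delta^s\|g\|_{H^s}.
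\end{equation}
To see this, sum over the whole lattice and split $\cF g$ at the cube $[-\pi/\Delta,\pi/\Delta]^{n-1}$. The two norms agree on the inner part. On the outer part both are $\lesssim\Delta^s\|g\|_{H^s}$, by Poisson summation and the Cauchy--Schwarz inequality. We write $\sS f=(\sP_{R_i}f(\mathbf{x}_j))_{ij}\in\bR^{NM}$.

\subsection{Spherical Polynomials}\label{ssec:poly}
We use four classical facts.
\begin{enumerate}
\item[(P1)] \emph{Bernstein's inequalities.} On a great circle, $q\in\Pi_m$ is a trigonometric polynomial $T$ of degree at most $m$. Hence $|T'|\le m\max_\bR|T|$ on $\bR$, and $|T(\zeta)|\le e^{m|\Im\zeta|}\max_\bR|T|$ on $\bC$.
\item[(P2)] \emph{Nikolskii's inequality.} On a unit sphere of dimension $d$, a polynomial of degree $m\ge1$ satisfies $\max|q|^2\lesssim m^d\int|q|^2$.
\item[(P3)] \emph{Plane waves.} Let $t'<t$. If $|w|\le t'N$, then $\theta\mapsto e^{\imath w^\top\theta}$ is uniformly within $O(e^{-cN})$ of an element of $\Pi_{\lfloor tN\rfloor}$, namely its truncated Chebyshev series in $w^\top\theta/|w|$.
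\item[(P4)] \emph{Localization.} Let $\eta\in(0,1)$ and $A>0$. For large $N$ and $\theta\in\bS$, there is a polynomial $K_\theta(x)$ in $\theta^\top x$, of degree $o(N)$, with $0\le K_\theta\le1=K_\theta(\theta)$ and $K_\theta\le N^{-A}$ outside the cap of radius $N^{\eta-1}$ about $\theta$. A large fixed power of the normalized Fej\'er kernel of order $\lceil N^{1-\eta/2}\rceil$ has these properties.
\end{enumerate}

\section{Resolution}\label{sec:res}
\subsection{Setup}
The directions $v_1,v_2,\dots$ are independent with a continuous even density $p$ on $\bS$. The orientations are known, and their in-plane rotations are arbitrary. As in \cite{YP}, we treat two kinds of noise, each with a \emph{noise level} $\eps=\eps_N$.
\begin{itemize}
\item \emph{Bounded noise}: $\sum_{ij}\eps_{ij}^2\le NM\eps^2$, and the mesh satisfies $\Delta^s\lesssim\eps$.
\item \emph{Gaussian noise}: the $\eps_{ij}$ are independent $N(0,\sigma^2)$ with $\sigma>0$ fixed, and we put $\eps=M^{-1/2}$. Here $\Delta^s\lesssim\eps$ holds automatically.
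\end{itemize}

\begin{definition}
Given the orientations, the error of a reconstruction $\hat f$ is the supremum of $\|\hat f-f^0\|_{\cL_2}$ over $\|f^0\|_\bH\le1$ and over all admissible bounded noise. For Gaussian noise, it is the supremum of $(\bE\|\hat f-f^0\|_{\cL_2}^2)^{1/2}$ over $\|f^0\|_\bH\le1$, with expectation over the noise only. The minimax error $\err_N$ is the infimum of the error over all reconstructions. The resolution is $\Omega_N=\err_N^{-1/s}$.
\end{definition}

We parametrize the noise level by
\[
\eps=N^{-s-1/2-\alpha+o(1)},\qquad
\begin{cases}0<\alpha\le\infty&\text{for bounded noise},\\ (n-1)/2<\alpha\le\infty&\text{for Gaussian noise}.\end{cases}
\]
The value $\alpha=\infty$ means that $\log(1/\eps)/\log N\to\infty$ and $\log(1/\eps)=o(N)$.

\begin{remark}
With complete data, the usual rates for an operator that smooths by half a derivative are $\eps^{2s/(2s+1)}$ for bounded noise and $(NM)^{-s/(2s+n+1)}$ for Gaussian noise. The ranges of $\alpha$ above are exactly those in which these rates are polynomially smaller than $N^{-s}$.
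\end{remark}

For orthogonal unit vectors $x,e$, define the \emph{crossing rate}
\[
J(x,e)=\pi\int_{\bS\cap x^\perp}|v^\top e|\,p(v)\rd v .
\]
When $x$ moves with velocity $e$, the great sphere $\bS\cap x^\perp$ moves with normal speed $|v^\top e|$ at $v$. Hence $Z_1$ meets a great circle arc of length less than $\pi$ with probability $\pi^{-1}\int J$, the integral being taken along the arc. In particular, $J\equiv1$ for the uniform density. Put
\begin{equation}\label{eq:kappa}
\kappa=\min_{x\in\bS}\ \max_{e\in\bS\cap x^\perp}J(x,e),\qquad \kappa_0=|\bS|\min p\ \le\ \kappa,
\end{equation}
and
\[
t_*(\alpha)=\max\left\{\frac{\kappa_0\,\alpha}{\alpha+n-1},\ \frac{\kappa\,\alpha}{\alpha+\pi(n-1)/2}\right\},\qquad t_*(\infty)=\kappa .
\]

\subsection{Minimax Error}
Our main theorem concerns three dimensions. It covers uniform views and the usual models of a preferred orientation, in which $p$ increases with $|v^\top e_3|$.

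\begin{theorem}[Exact Resolution]\label{thm:exact}
Let $n=3$, and suppose that $p$ is positive and equals its minimum along some great circle. Then $\kappa=\kappa_0$, and for either kind of noise with $\alpha<\infty$,
\[
\frac{\Omega_N}{N}\longrightarrow\frac{\kappa\,\alpha}{\alpha+2}\qquad\text{in probability}.
\]
\end{theorem}

For a general density, the upper and lower bounds meet as the noise decreases.

\begin{theorem}[Generalized Crowther Criterion]\label{thm:crowther}
Let $n\ge3$ and let $p$ be any continuous even density. For either kind of noise and any $\eta>0$, with high probability,
\[
t_*(\alpha)-\eta\le\Omega_N/N\le\kappa+\eta .
\]
Thus $\err_N$ has order $N^{-s}$ whenever $\kappa>0$, and $\Omega_N/N\to\kappa$ in probability when $\alpha=\infty$. Moreover $\kappa\le1$, with equality for the uniform density.
\end{theorem}

Both lower bounds on the resolution are achieved by \eqref{eq:KR}.

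\begin{theorem}[Optimality of Kernel Reconstruction]\label{thm:KR}
Let $0<t<t_*(\alpha)$. With high probability, the following reconstructions have error at most $(1+o(1))(tN)^{-s}$:
\begin{enumerate}
\item for bounded noise, $\hat f^\nu$ with $\nu=NM\eps^2\log N$;
\item for Gaussian noise, $\sL_{tN}\hat f^\nu$ with $\nu=\sigma^2$.
\end{enumerate}
\end{theorem}

Letting $t$ increase slowly to $t_*(\alpha)$, we see that KR is asymptotically minimax, including the constant, in the setting of Theorem~\ref{thm:exact} and whenever $\alpha=\infty$ and $\kappa>0$.

\subsection{Stability}
The theorems depend on the views only through the following quantities.

\begin{definition}
The Lebesgue function and the norming constant of $Z$ in degree $m$ are
\[
\Lambda_m(\theta)=\sup\{|q(\theta)|:q\in\Pi_m,\ \|q\|_Z\le1\},\qquad\Lambda_m=\sup_{\theta\in\bS}\Lambda_m(\theta)\in[1,\infty].
\]
\end{definition}

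The next proposition holds for arbitrary deterministic directions.

\begin{proposition}\label{prop:transfer}
Let $t>0$ and $m=\lfloor tN\rfloor$.
\begin{enumerate}
\item Let $\alpha'<\alpha$. Suppose that $\Lambda_m\le N^{\alpha'}$ for bounded noise, or that $\int_\bS\Lambda_m(\theta)^2\rd\theta\le N^{2\alpha'-n+1}$ for Gaussian noise. Then for $0<t'<t$, the reconstructions of Theorem~\ref{thm:KR}, with cutoff $t'N$, have error at most $(1+o(1))(t'N)^{-s}$.
\item Let $\eta\in(0,1)$, and let $B_N$ be the largest number of the $Z_i$ that meet a cap of radius $N^{\eta-1}$. If
\begin{equation}\label{eq:bad}
\frac{\Lambda_m^2\,\eps^2N^{2s+1}}{B_NN^{(n-2)\eta}}\longrightarrow\infty,
\end{equation}
then $\err_N\ge(1-o(1))(tN)^{-s}$ for either kind of noise.
\end{enumerate}
\end{proposition}

\subsection{Illustrative Examples}
We take $n=3$ in all four examples.

\medskip\noindent\textbf{Single-Axis Tilt.} For any directions, $\prod_iv_i^\top\theta$ vanishes on $Z$. Hence $\Lambda_N=\infty$, and no design has resolution above $(1+o(1))N$. For equally spaced views about one axis, each circle of latitude meets $Z$ in $2N$ equally spaced points, which gives the classical bound $\Lambda_m\le\sec(\pi m/2N)$ for $m<N$. Proposition~\ref{prop:transfer} then yields $\Omega_N\sim N$, the Crowther criterion.

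\medskip\noindent\textbf{Uniform Views.} With Gaussian noise and $M=N^{b+o(1)}$, where $b>2s+3$, Theorem~\ref{thm:exact} gives
\[
\Omega_N\sim\frac{b-2s-1}{b-2s+3}\,N .
\]
The resolution is one third of the Crowther limit at the start of the regime, and approaches that limit as $b$ grows.

\medskip\noindent\textbf{Side Views.} Let $p(v)=3(1-(v^\top e_3)^2)/8\pi$. On the equator, the slices cover Fourier space only $3/4$ as densely as for uniform views. However, at polar angle $\vartheta$, the crossing rate along the circle of latitude is $(3-\sin^2\vartheta)/2\ge1$. So $\kappa=1$, and no resolution is lost when $\alpha=\infty$.

\medskip\noindent\textbf{Dual-Axis Tilt.} Split the views equally between complete, equally spaced tilt series about $e_1$ and $e_2$. At $e_3$, the limiting crossing rate is $(|e^\top e_1|+|e^\top e_2|)/2\le1/\sqrt2$. Propositions~\ref{prop:transfer} and~\ref{prop:exp} give $\Omega_N\le(1+o(1))N/\sqrt2$.

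\section{Sampling on Random Great Spheres}\label{sec:samp}
\subsection{Norming Constants}
By Proposition~\ref{prop:transfer}, it remains to estimate $\Lambda_m$.

\begin{theorem}\label{thm:norming}
Let $t>0$, $m=\lfloor tN\rfloor$ and $0<\alpha<\infty$. The following hold with high probability.
\begin{enumerate}
\item If $t<t_*(\alpha)$, then $\Lambda_m\le N^\alpha$. If also $\alpha>(n-1)/2$, then $\int_\bS\Lambda_m(\theta)^2\rd\theta\le N^{2\alpha-n+1}$.
\item If $t>\kappa$, then $\Lambda_m\ge e^{cN}$.
\item In the setting of Theorem~\ref{thm:exact}, if $t>\kappa\alpha/(\alpha+2)$, then $\Lambda_m\ge N^\alpha$.
\end{enumerate}
In particular, for $N$ uniformly random great circles on $\bS^2$ and $0<t<1$,
\[
\frac{\log\Lambda_m}{\log N}\longrightarrow\frac{2t}{1-t}\qquad\text{in probability}.
\]
\end{theorem}

\subsection{Restriction to Complex Curves}
Fix orthonormal vectors $x,e,e'$ and a scale $h=L/N$. We use two curves through $x$ in the complexified sphere $\{z\in\bC^n:z^\top z=1\}$. Each comes with a subharmonic weight $\varphi$ on $\bC$, its Riesz measure $\mu$ (the Laplacian divided by $2\pi$), and a constant $c_\varphi$:
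\begin{center}
\begin{tabular}{lllll}
\hline
curve&$z(\zeta)$&$\varphi(\zeta)$&$\mu$&$c_\varphi$\\\hline
isotropic line&$x+h\zeta(e+\imath e')$&$|\zeta|$&$\mathrm{d}|\zeta|\rd(\arg\zeta)/2\pi$&$1$\\
great circle&$x\cos h\zeta+e\sin h\zeta$&$|\Im\zeta|$&$\mathrm{d}\zeta/\pi$ on $\bR$&$\pi/2$\\\hline
\end{tabular}
\end{center}
Call $\zeta$ a \emph{crossing} if $v_i^\top z(\zeta)=0$ for some $i$. For $q\in\Pi_m$ with $m\le tN$, we have
\begin{equation}\label{eq:restrict}
|q(z(\zeta))|\le e^{tL\varphi(\zeta)}\|q\|_\bS\quad\text{on }\bC,\qquad
|q(z(\zeta))|\le e^{tL\varphi(\zeta)}\|q\|_Z\quad\text{at crossings}.
\end{equation}
Indeed, a point of the complexified sphere can be written as $u_1\cosh y+\imath u_2\sinh y$, with $u_1,u_2$ orthonormal and $y\ge0$. It lies at the imaginary angle $\imath y$ on the great circle through $u_1$ and $u_2$, and $y\le h\varphi(\zeta)$ on both curves. At a crossing with $y>0$, that great circle lies in $Z$. Now apply (P1).

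The isotropic line has only one real point. Nevertheless, for $n=3$ its crossings record both the distance and the direction of every great circle passing near $x$. This is why it leads to the exact exponent. The relevant extremal problem is solved by the following inequality.

\begin{lemma}\label{lem:green}
Let $D\subset\bC$ be a bounded domain containing $0$ and regular for the Dirichlet problem. Let $g$ be its Green function with pole at $0$, extended by zero. For either weight and every $a>0$,
\[
a\int(1-e^{-g/a})\rd\mu\ \ge\ \frac{a}{a+c_\varphi}\int g\rd\mu .
\]
\end{lemma}

For $\varphi=|\zeta|$, equality holds when $D$ is a disc centered at $0$. The integral on the left is the Laplace exponent of a Poisson process with intensity $\mu$. This connects the lemma with random crossings, through the following deterministic statement. We write $C_c^+$ for the nonnegative continuous functions on $\bC$ with compact support.

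\begin{lemma}\label{lem:compact}
Fix either weight. Let $a,\beta,\delta>0$, $b>a$ and $0<t<\beta a/(a+c_\varphi)$. There exist $L_0$ and a finite set $\Psi\subset C_c^+$ with the following property. Suppose that $L\ge L_0$, that distinct points of $T\subset\bC$ have moduli differing by at least $\delta/L$, and that
\begin{equation}\label{eq:tests}
\frac1L\sum_{\zeta\in T}\psi(\zeta)\ge\beta\int(1-e^{-\psi})\rd\mu-1,\qquad\psi\in\Psi.
\end{equation}
Then every entire function $F$ with $|F|\le e^{tL\varphi}$ and $|F(0)|\ge1/2$ satisfies $|F|>e^{L(t\varphi-b)}$ at some point of $T$.
\end{lemma}

Each condition in \eqref{eq:tests} fails with probability at most $e^{-(1-o(1))L}$ for a suitable subset of the crossings. This gives a tail bound for the local norming constant
\[
\lambda_m(x)=\sup\big\{\|q\|_\bS/\|q\|_Z:\ 0\ne q\in\Pi_m,\ |q(x)|\ge\|q\|_\bS/2\big\}.
\]

\begin{proposition}\label{prop:tail}
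Let $a,A>0$, $0<t<t_*((n-1)a)$ and $m\le tN$. For large $N$, uniformly in $x\in\bS$,
\[
\bP(\lambda_m(x)>y)\lesssim y^{-1/a},\qquad1\le y\le N^A.
\]
\end{proposition}

\subsection{Nearly Invisible Polynomials}
Part 3 of Theorem~\ref{thm:norming} is proved by realizing the case of equality in Lemma~\ref{lem:green}. We find a cap of radius of order $\log N/N$ in which the great circles are thinned by a power of their distance from the center. The product of their linear forms with a derivative of a Legendre polynomial then has the required size.

Part 2 does not rely on a rare event. We multiply all $N$ linear forms by a Gaussian. The argument applies to deterministic designs as well.

\begin{proposition}\label{prop:exp}
Consider any sets of $N$ directions whose empirical distributions converge weakly to a law $\gamma$. Suppose that, within some nonempty open subset of $\bS$, every great circle arc $I$ satisfies $\gamma\{v:v^\perp\cap I\ne\emptyset\}\le t_0|I|/\pi$. Then for $t>t_0$ and large $N$, $\Lambda_{\lfloor tN\rfloor}\ge e^{cN}$.
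\end{proposition}

\section{Concluding Remarks}\label{sec:end}
The resolution has been found exactly in two cases: for all finite $\alpha$ in the setting of Theorem~\ref{thm:exact}, and for all dimensions and continuous densities when $\alpha=\infty$. In the other cases, Theorem~\ref{thm:crowther} determines it within a factor $1+\pi(n-1)/2\alpha$, and the exact constant remains open. For $n\ge4$, one isotropic line no longer records the full position of a great sphere, so a different extremal problem has to be solved. We have also assumed that the orientations are known. The upper bounds on $\Omega_N$ apply a fortiori to methods that do not use them.

\appendix
\section{Proofs of Theorems}
\subsection{Proofs in Section \ref{sec:res}}

\begin{proof}[Proof of Proposition \ref{prop:transfer}, part 1]
Equip $\bH$ with the inner product $\langle f,g\rangle_*=(\sS f)^\top\sS g+\nu\langle f,g\rangle_\bH$. Put $d=\hat f^\nu-f^0$, and let $\boldsymbol\eps=(\eps_{ij})$. The normal equation of \eqref{eq:KR} reads
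\begin{equation}\label{eq:normal}
\langle d,g\rangle_*=\boldsymbol\eps^\top\sS g-\nu\langle f^0,g\rangle_\bH,\qquad g\in\bH.
\end{equation}
Let $\Omega=t'N$, choose $t''\in(t',t)$, and put $m''=\lfloor t''N\rfloor$. By (P3), for $f\in\bH$ and $r\le\Omega$, the function $\theta\mapsto\cF f(r\theta)$ is uniformly within $O(e^{-cN})\|f\|_\bH$ of $\Pi_{m''}$.

\emph{Gaussian noise.} By this approximation, \eqref{eq:FST} and \eqref{eq:grid},
\[
|\cF f(r\theta)|^2\lesssim\Lambda_m(\theta)^2\Big(\max_i\|\sP_{R_i}f\|_{\cL_2}^2+e^{-cN}\|f\|_\bH^2\Big)\lesssim\eps^2\Lambda_m(\theta)^2\|f\|_*^2 .
\]
By \eqref{eq:normal} with $\nu=\sigma^2$, we have $\bE\langle d,g\rangle_*^2\le\sigma^2\|g\|_*^2$. Apply this to the representers of the real and imaginary parts of $f\mapsto\cF f(r\theta)$. We obtain $\bE|\cF d(r\theta)|^2\lesssim\eps^2\Lambda_m(\theta)^2$, and so
\[
\bE\|\sL_\Omega d\|_{\cL_2}^2\lesssim\eps^2N^nN^{2\alpha'-n+1}=o(N^{-2s}).
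\]
The claim follows because $\|\sL_\Omega\hat f^\nu-f^0\|_{\cL_2}^2\le\|\sL_\Omega d\|_{\cL_2}^2+\Omega^{-2s}$.

\emph{Bounded noise.} Take $K_\theta$ from (P4), with $A=n$ and $\eta$ small. For $q\in\Pi_{m''}$ we have $qK_\theta\in\Pi_m$, so (P2) on each $Z_i$ gives
\[
|q(\theta)|^2\le\Lambda_m^2\|qK_\theta\|_Z^2\lesssim\Lambda_m^2N^{n-2}\sum_i\int_{Z_i}|q|^2K_\theta^2 .
\]
Since $\int_\bS K_\theta(x)^2\rd\theta\lesssim N^{(n-1)(\eta-1)}$, it follows that $\int_\bS|q|^2\lesssim\Lambda_m^2N^{(n-1)\eta-1}\sum_i\int_{Z_i}|q|^2$. Apply this to the approximant of $\cF d(r\,\cdot)$, and integrate over $r\le\Omega$ using $r^{n-1}\lesssim Nr^{n-2}$. By \eqref{eq:FST},
\[
\|\sL_\Omega d\|_{\cL_2}^2\lesssim N^{2\alpha'+(n-1)\eta}\Big(\sum_i\|\sP_{R_i}d\|_{\cL_2}^2+e^{-cN}\|d\|_\bH^2\Big).
\]
Taking $g=d$ in \eqref{eq:normal} gives $\|d\|_*^2\le|\boldsymbol\eps|^2+\nu\le(1+o(1))\nu$. Hence $\|d\|_\bH\le1+o(1)$, and \eqref{eq:grid} gives $\sum_i\|\sP_{R_i}d\|_{\cL_2}^2\lesssim N\eps^2\log N$. For small $\eta$, we conclude that $\|\sL_\Omega d\|_{\cL_2}^2=o(N^{-2s})$. Finally, $\|d-\sL_\Omega d\|_{\cL_2}\le(1+o(1))\Omega^{-s}$.
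\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}, part 2]
\emph{Step 1: a polynomial that is small in mean square on $Z$.} Take $q\in\Pi_m$ and $x\in\bS$ with $|q(x)|=\|q\|_\bS=1$ and $\|q\|_Z\le2/\Lambda_m$. If $\Lambda_m=\infty$, such a $q$ exists because $\Pi_m$ is finite-dimensional. Let $Q=qK_x$, with $A=n$ in (P4). Then $\sum_i\int_{Z_i}|Q|^2\lesssim\Lambda_m^{-2}B_NN^{(n-2)(\eta-1)}$, while $\int_\bS|Q|^2\gtrsim N^{1-n}$ by (P2). So \eqref{eq:bad} gives
\begin{equation}\label{eq:ratio}
\sum_i\int_{Z_i}|Q|^2=o(\eps^2N^{2s+2})\int_\bS|Q|^2 .
\end{equation}
Both quadratic forms split over real and imaginary parts, and over even and odd parts. We may therefore assume that $Q$ is real and has one parity. For every $l\ge\deg Q$ of that parity, $Q$ is the restriction of a homogeneous polynomial $Q_l$ of degree $l$.

\emph{Step 2: many nearly invisible objects.} Fix $\delta>0$ and an integer $k>s$. Let $f_l$ be $Q_l(\nabla)(1-|z|^2)_+^{l+k}$, normalized in $\cL_2$. By \cite[Theorem IV.4.15]{SW}, $\cF f_l(r\theta)$ is a constant multiple of $Q(\theta)\,r^{-k-n/2}J_{l+k+n/2}(r)$, where $J_\ell$ is the Bessel function. The Weber--Schafheitlin formula \cite[\S13.41]{Watson} gives, for fixed $w>0$ and $\ell\to\infty$,
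\[
\int_0^\infty\frac{J_\ell(r)^2}{r^w}\rd r=C_w\frac{\Gamma(\ell+\frac{1-w}2)}{\Gamma(\ell+\frac{1+w}2)}\sim C_w\ell^{-w},\qquad C_w=\frac{\Gamma(w/2)}{2\sqrt\pi\,\Gamma(\frac{w+1}2)}.
\]
Consequently, for fixed $y\le s$ and $l\to\infty$,
\begin{equation}\label{eq:moments}
\int|\xi|^{2y}|\cF f_l|^2\rd\xi\sim l^{2y}\,C_{2k+1-2y}/C_{2k+1}.
\end{equation}
The last ratio tends to one as $k\to\infty$. We fix $k$ so large that $\|f_l\|_\bH\le(1+\delta)l^s$ for large $l$.

For $l\asymp N$, combine \eqref{eq:FST} and \eqref{eq:ratio} with \eqref{eq:moments} for $y=-\frac12$ and $y=s-\frac12$. Since $\Delta\lesssim1/N$, this gives
\[
\sum_i\big(\|\sP_{R_i}f_l\|_{\cL_2}^2+\Delta^{2s}\|\sP_{R_i}f_l\|_{H^s}^2\big)=o(\eps^2N^{2s+1}).
\]
By \eqref{eq:grid}, $|\sS f_l|^2=o(M\eps^2N^{2s+1})$, uniformly in such $l$.

On $\bB^n$, the function $f_l$ is a polynomial of degree at most $l+2k$. Integration by parts shows that it is orthogonal to all polynomials of degree less than $l$. Taking degrees spaced by $2k+2$ in $[(1+\delta)m,(1+2\delta)m]$, we obtain an $\cL_2$-orthonormal family whose size is of order $N$.

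Diagonalize the form $\|\cdot\|_\bH^2$ on the span of this family. By comparison with the trace, a fraction at least $\delta/(1+\delta)$ of the eigenvalues are at most
\[
\varrho^{-2}:=(1+\delta)^3\big((1+2\delta)m\big)^{2s}.
\]
Let $g_1,\dots,g_{N'}$ be the corresponding $\cL_2$-orthonormal eigenvectors. They are orthogonal in $\bH$, and $N'\asymp N$. Taking the trace of $|\sS\cdot|^2$ on the span gives
\begin{equation}\label{eq:avg}
\frac1{N'}\sum_j|\sS(\varrho g_j)|^2=o(NM\eps^2).
\end{equation}

\emph{Step 3: conclusion.} For bounded noise, \eqref{eq:avg} shows that zero data are compatible with both $\varrho g_j$ and $-\varrho g_j$, for some $j$. Hence $\err_N\ge\varrho$.

For Gaussian noise, draw $f^0=\varrho N'^{-1/2}\sum_j\pm g_j$ with independent fair signs, so that $\|f^0\|_\bH\le1$. Changing the $j$th sign changes the law of the data by at most $\tau_j=|\sS(\varrho g_j)|/(\sigma\sqrt{N'})$ in total variation. The Bayes risk for the $j$th coefficient is therefore at least $(1-\tau_j)\varrho^2/N'$. As $M\eps^2=1$, the average of the $\tau_j$ tends to zero by \eqref{eq:avg}. Hence $\err_N^2\ge(1-o(1))\varrho^2$. In both cases, let $\delta\downarrow0$.
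\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:exact}, \ref{thm:crowther} and \ref{thm:KR}]
We use Theorem~\ref{thm:norming}, which is proved independently below. Given $t<t_*(\alpha)$, choose $\alpha'<\alpha$ in the admissible range and $t_1$ with $t<t_1<t_*(\alpha')$. Part 1 of Theorem~\ref{thm:norming} and part 1 of Proposition~\ref{prop:transfer}, in degree $\lfloor t_1N\rfloor$, prove Theorem~\ref{thm:KR}. This also gives the lower bound in Theorem~\ref{thm:crowther}.

For $t>\kappa$, part 2 of Theorem~\ref{thm:norming} implies \eqref{eq:bad}, since $B_N\le N$ and $\eps=e^{-o(N)}$. This gives the upper bound. Since $\Lambda_N=\infty$, part 1 of Theorem~\ref{thm:norming} with $\alpha$ large forces $\kappa\le1$.

In Theorem~\ref{thm:exact}, $J(x,\cdot)\equiv\kappa_0$ at a pole $x$ of the given great circle. So $\kappa=\kappa_0$ and $t_*(\alpha)=\kappa\alpha/(\alpha+2)$. If $t>t_*(\alpha)$, then part 3 of Theorem~\ref{thm:norming} gives $\Lambda_m\ge N^{\alpha'}$ for some $\alpha'>\alpha$. Each $Z_i$ meets a given cap of radius $2N^{\eta-1}$ with probability $O(N^{\eta-1})$. Chernoff's bound and a union bound over a net give $B_N\lesssim N^\eta$ with high probability. Thus \eqref{eq:bad} holds for $\eta<\min(1,\alpha'-\alpha)$.
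\end{proof}

\subsection{Proofs in Section \ref{sec:samp}}
We use standard facts on Green functions and the Riesz decomposition \cite{Ransford}, and on compactness of families of subharmonic functions \cite[\S3.2]{Horm}.

\begin{proof}[Proof of Lemma \ref{lem:green}]
For $y\ge0$, the domain $D_y=\{g>y\}$ has Green function $g-y$. Let $\omega_y$ be its harmonic measure at $0$. Since $\varphi(0)=0$, the Poisson--Jensen formula gives
\[
I(y):=\int(g-y)_+\rd\mu=\int\varphi\rd\omega_y .
\]
We claim that $I(y)\le e^{-y/c_\varphi}I(0)$. The lemma then follows from
\[
a\int(1-e^{-g/a})\rd\mu=\int_0^\infty\big(I(0)-I(y)\big)\frac{e^{-y/a}}a\rd y .
\]

Let $\varphi=|\zeta|$. The function $|\zeta|e^{g(\zeta)}$ has a harmonic logarithm in $D$, so it is subharmonic. It equals $\varphi$ on $\partial D$ and $e^y\varphi$ on $\partial D_y$. Hence $e^yI(y)\le I(0)$.

Let $\varphi=|\Im\zeta|$ and $y>0$. Cover the compact set $\{g\ge y\}\cap\bR$ by a finite union $E$ of bounded open intervals. On the upper half-plane, define
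\[
\Phi(\zeta)=\exp\Big(\frac12\int_E\frac{\mathrm{d}x}{x-\zeta}\Big),\qquad W=\frac{|E|}{\Phi^{-1}-\Phi}.
\]
The function $\Phi$ is the one used to compute the analytic capacity of linear sets \cite{Pomm}. It takes values in the first quadrant, so $\Im W>0$. Since $W(\zeta)\sim\zeta$ at infinity, the Herglotz representation gives $\Im W\ge\Im\zeta$.

On $E$ we have $\Phi=\imath r$ with $r>0$, so $W=\imath|E|/(r+1/r)$. By reflection, $\Im W$ extends to a harmonic function on $(\bC\setminus\bR)\cup E$. This set contains the closure of $D_y$, and the extension dominates $\varphi$. Therefore $I(y)\le\Im W(0)\le|E|/2$. Shrinking $E$ gives $I(y)\le\frac\pi2\mu\{g\ge y\}=-\frac\pi2I'(y)$ for almost every $y$. Integrating proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
Suppose that the lemma fails. Enumerate a countable subset of $C_c^+$ that is dense for uniform convergence with uniformly bounded supports. We obtain $L_k\to\infty$, sets $T_k$ satisfying \eqref{eq:tests} for the first $k$ functions, and entire functions $F_k$ such that $u_k=L_k^{-1}\log|F_k|$ satisfies
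\[
u_k\le t\varphi\ \text{ on }\bC,\qquad u_k(0)\to0,\qquad u_k\le t\varphi-b\ \text{ on }T_k .
\]
Along a subsequence, $u_k$ converges locally in $\cL_1$ to a subharmonic function $u\le t\varphi$ with $u(0)=0$. The Riesz measures $\fz_k$, which count the zeros of $F_k$ with weight $1/L_k$, converge vaguely to the Riesz measure $\fz$ of $u$. We may also assume that $\fn_k=L_k^{-1}\sum_{\zeta\in T_k}\delta_\zeta$ converges vaguely to a measure $\fn$. By separation, $\fn$ gives mass at most $2r/\delta$ to every disc of radius $r$. Moreover,
\begin{equation}\label{eq:limit}
\int\psi\rd\fn\ge\beta\int(1-e^{-\psi})\rd\mu-1,\qquad\psi\in C_c^+.
\end{equation}

\emph{Step 1: $\fn\le\fz$ on the set $\{u>t\varphi-b\}$.} Comparisons of this kind between nodes and zeros are familiar from discrete orthogonal polynomials \cite{Rakh,DS}. The closed discs of radius $\delta/3L_k$ about the points of $T_k$ are disjoint. Call a point \emph{free} if $F_k$ has no zero in its disc. Let $\fn'_k$ be the part of $\fn_k$ carried by free points, and pass to a subsequence with $\fn'_k\to\fn'$. Every other point is matched with its own nearby zero, so $\fn\le\fn'+\fz$. It suffices to show that $u\le t\varphi-b$ holds $\fn'$-almost everywhere.

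Fix $\chi\in C_c^+$. Form $\fs_k$ from $\chi\fn'_k$ by spreading each atom uniformly over the boundary of its disc. Since $u_k$ is harmonic on these discs,
\[
\int u_k\rd\fs_k=\int u_k\chi\rd\fn'_k\le\int(t\varphi-b)\chi\rd\fn'_k .
\]
By separation, $\fs_k$ gives mass $O(r)$ to every disc of radius $r$, uniformly in $k$. Let $A_r$ denote averaging over discs of radius $r\le1$. Jensen's formula gives
\[
0\le A_ru_k(\zeta)-u_k(\zeta)\le\int\log^+\frac r{|\zeta-w|}\rd\fz_k(w).
\]
As the $\fz_k$ are locally bounded, $\int(A_ru_k-u_k)\rd\fs_k=O(r)$ uniformly in $k$. Also $A_ru_k\to A_ru\ge u$ locally uniformly, and $\fs_k\to\chi\fn'$. Letting $k\to\infty$ and then $r\to0$, we get $\int u\chi\rd\fn'\le\int(t\varphi-b)\chi\rd\fn'$. The mass bound on $\fn$ makes $u$ locally $\fn'$-integrable. Since $\chi$ was arbitrary, the step is complete.

\emph{Step 2: testing with a Green function.} Choose $b'\in(a,b)$. The set $O=\{u<t\varphi-b'\}$ is open and does not contain $0$. Let $K\subset O$ be a finite, possibly empty, union of closed discs. Let $D$ be the component of $\{|\zeta|<R\}\setminus K$ containing $0$. This is a regular domain. Write $g$ for its Green function with pole at $0$, and $\omega$ for the harmonic measure of $K\cap\partial D$ at $0$.

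Subtract from $u-t\varphi$ the Green potential of $t\mu$ in $D$. The result is subharmonic in $D$, with Riesz measure $\fz$. It is nonpositive, and its upper limits on $K$ are at most $-b'$. Its Riesz decomposition at $0$ gives
\[
b'\omega\le t\int g\rd\mu-\int g\rd\fz .
\]
By Step 1, and since $g\le\log^+(R/|\zeta|)$,
\[
\int g\rd\fz\ge\int g\rd\fn-E_K,\qquad E_K=\int_{O\setminus K}\log^+\frac R{|\zeta|}\rd\fn .
\]
By monotone convergence, \eqref{eq:limit} applies to $\psi=g/a$. Together with Lemma~\ref{lem:green}, this yields
\begin{equation}\label{eq:key}
b'\omega+\Big(\frac{\beta a}{a+c_\varphi}-t\Big)\int g\rd\mu\le a+E_K .
\end{equation}

If $O$ is empty, then $E_K=0$ and $\int g\rd\mu\ge2R/\pi$. This contradicts \eqref{eq:key} for large $R$. Otherwise, fix a closed disc $K_0\subset O$. Planar Brownian motion is recurrent, so $\omega\to1$ as $R\to\infty$, uniformly in $K\supset K_0$. For fixed $R$, dominated convergence gives $E_K\to0$ as $K$ exhausts $O$. Then \eqref{eq:key} implies $b'\le a$, again a contradiction.
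\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
We first compute the intensity of the crossings. For the great circle, choose $e$ with $J(x,e)\ge\kappa$. On bounded sets of $\zeta$, the intensity is then at least $(\kappa-o(1))L\mu$ as $h\to0$.

For the isotropic line, the crossing of $v$ is $\zeta=-v^\top x/(hv^\top(e+\imath e'))$. If $v$ is uniform, its normalized projection on the span of $x,e,e'$ is uniform on $\bS^2$. Hence $\zeta$ has a rotation-invariant law, with
\begin{equation}\label{eq:law}
\bP(|\zeta|\le r)=hr/\sqrt{1+h^2r^2}.
\end{equation}
On bounded sets, the intensity is therefore at least $(\kappa_0-o(1))L\mu$.

Write $\kappa_\varphi$ for $\kappa$ or $\kappa_0$, according to the curve. By hypothesis, one of the curves has $t<\kappa_\varphi a/(a+c_\varphi)$, and we use that curve. Choose $a'<b<a$, $\beta_0<\kappa_\varphi$ and $\delta\in(0,1)$ such that
\[
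t<\frac{\beta a'}{a'+c_\varphi},\qquad\beta:=(1-\delta)e^{-\beta_0\delta}\beta_0 .
\]
Take $\Psi$ and $L_0$ from Lemma~\ref{lem:compact}, with $a'$ and $\delta^2$ in place of $a$ and $\delta$. Let $L_0\le L\lesssim\log N$.

Keep only a Poisson number of the directions, with mean a fixed fraction of $N$ close to one, and then thin independently. Outside an event of probability $e^{-cN}$, this realizes a Poisson process of intensity $\beta_0L\mu$ as a subset of the crossings, on a large fixed disc containing the supports of $\Psi$. Consider the annuli
\[
\mathcal{A}_j=\{j\delta/L\le|\zeta|<(j+1-\delta)\delta/L\},\qquad j\ge0,
\]
which satisfy $\mu(\mathcal{A}_j)\le\delta/L$. Let $T$ consist of the Poisson points that lie in one of these annuli and are alone in it. Their moduli differ by at least $\delta^2/L$. By independence, for $\psi\in\Psi$,
\begin{align*}
\bE\exp\Big(-\sum_{\zeta\in T}\psi(\zeta)\Big)&\le\prod_j\Big(1-e^{-\beta_0\delta}\beta_0L\int_{\mathcal{A}_j}(1-e^{-\psi})\rd\mu\Big)\\
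&\le\exp\Big(-L\beta\int(1-e^{-\psi})\rd\mu+o(L)\Big)
\end{align*}
as $L\to\infty$. By Markov's inequality, \eqref{eq:tests} fails with probability at most $e^{-(1-o(1))L}$.

Suppose that \eqref{eq:tests} holds, and let $q$ be as in the definition of $\lambda_m(x)$. Apply Lemma~\ref{lem:compact} to $F=q(z(\cdot))/\|q\|_\bS$. By \eqref{eq:restrict}, we get $\|q\|_Z>e^{-bL}\|q\|_\bS$, so $\lambda_m(x)\le e^{bL}$. Now put $y=e^{bL}$ and use $b<a$. Bounded values of $y$ are absorbed in the constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
Take $x_0$ in the open set, and $t_0<t_1<t_2<t_3<t$. Choose $r>0$ so small that $(1+r)t_3<t$ and
\begin{equation}\label{eq:crofton}
\gamma\{v:|v^\top x|\le\varrho|v^\top e|\}\le2t_1\varrho/\pi\qquad\text{for }|x-x_0|\le r,\ |e|=1,\ \varrho\le r.
\end{equation}
This is possible because the event says that $v^\perp$ meets the radial projection of the segment $x+[-\varrho,\varrho]e$.

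Let $U(z)=\int\log|v^\top z|\rd\gamma(v)$. Applying \eqref{eq:crofton} to the coordinate vectors shows that the integrand is locally uniformly integrable on $\{z\in\bC^n:|\Re z-x_0|\le r\}$. So $U$ is finite and continuous there. For $y=|y|e$ and $|x-x_0|\le r$, \eqref{eq:crofton} also gives
\begin{equation}\label{eq:growth}
U(x+\imath y)-U(x)=\int_0^\infty\gamma\{|v^\top x|\le\varrho|v^\top e|\}\frac{|y|^2\rd\varrho}{\varrho(\varrho^2+|y|^2)}\le t_1|y|+\frac{|y|^2}{2r^2}.
\end{equation}
For a large constant $A$, define
\[
G(z)=e^{-AN(z-x_0)^\top(z-x_0)}\prod_{i=1}^Nv_i^\top z,\qquad U_*=\max_{|x-x_0|\le r}\big(U(x)-A|x-x_0|^2\big).
\]

We bound $G$ in a strip $|\Im z|\le y_0$. Since $\log|v_i^\top(x+\imath y)|\le|x-x_0|+|y|$, we can take $A$ large and then $y_0$ small so that
\[
|G(x+\imath y)|\le e^{N(U_*-|x-x_0|^2)}\qquad\text{for }|x-x_0|\ge r,\ |y|\le y_0 .
\]
For $|x-x_0|\le r$ and $|y|\le y_0$, we have $N^{-1}\sum_i\log|v_i^\top z|\le U(z)+o(1)$ uniformly. This follows from weak convergence, upper semicontinuity of the logarithm and continuity of $U$. After decreasing $y_0$, \eqref{eq:growth} therefore gives
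\[
\int_{\bR^n}|G(x+\imath y)|\rd x\le e^{N(U_*+t_2|y|+o(1))},\qquad|y|\le y_0 .
\]
Shifting the contour, we obtain $|\cF G(w)|\le e^{N(U_*+o(1))}\min\{1,e^{y_0(t_2N-|w|)}\}$. So on $\bR^n$, up to an error $e^{N(U_*-c)}$, the function $G$ is a superposition of plane waves with $|w|\le t_3N$ and total weight at most $e^{N(U_*+o(1))}$.

On the other hand, the average of $\log|v^\top x|$ over a small ball of values of $x$ is continuous in $v$. By weak convergence, there are points $x_N$ with $|x_N-x_0|\le r$ and $|G(x_N)|\ge e^{N(U_*-o(1))}$. By (P3), $\theta\mapsto G(|x_N|\theta)$ is uniformly within $e^{N(U_*-c)}$ of some $q\in\Pi_{\lfloor tN\rfloor}$, for a smaller $c$. Since $G(|x_N|\,\cdot)$ vanishes on $Z$, we conclude that $\|q\|_\bS\ge e^{cN/2}\|q\|_Z$ and $q\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norming}, parts 1 and 2]
Part 2 follows from Proposition~\ref{prop:exp}. For $t_0>\kappa$, the set where $\max_eJ(x,e)<t_0$ is open and nonempty, and the empirical distributions converge almost surely.

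For part 1, choose $\alpha_1<\alpha_2<\alpha$ and $t_1$ with $t<t_1<t_*(\alpha_1)$. If $\alpha>(n-1)/2$, take $\alpha_1>(n-1)/2$. Put $m_1=\lfloor t_1N\rfloor$, $a=\alpha_1/(n-1)$ and $\lambda=\lambda_{m_1}$. Let $X$ be a $1/(2m_1)$-net of $\bS$ with $O(N^{n-1})$ points. By (P1), every $q\in\Pi_{m_1}$ satisfies $|q(x)|\ge\|q\|_\bS/2$ at some $x\in X$. Thus Proposition~\ref{prop:tail} and a union bound give
\[
\Lambda_{m_1}\le\max_X\lambda\le N^{\alpha_2}
\]
with high probability.

On this event, take $K_\theta$ from (P4) with $A>\alpha$. Suppose that $q\in\Pi_m$ has $\|q\|_Z\le1<|q(\theta)|$. Then $qK_\theta\in\Pi_{m_1}$ has modulus less than $1/2$ outside the cap of radius $N^{\eta-1}$ about $\theta$. It therefore reaches half of its maximum at a point $x\in X$ inside that cap, and $|q(\theta)|\le\lambda(x)$. Consequently,
\[
\int_\bS\Lambda_m(\theta)^2\rd\theta\lesssim1+N^{(n-1)(\eta-1)}\sum_{x\in X}\min\{\lambda(x),N^{\alpha_2}\}^2 .
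\]
When $a>1/2$, Proposition~\ref{prop:tail} bounds the expectation of each summand by a constant times $N^{\alpha_2(2-1/a)}\le N^{2\alpha_2-n+1}$. Markov's inequality finishes the proof if $(n-1)\eta<2(\alpha-\alpha_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norming}, part 3]
Choose $a>\alpha/2$ with $\tau:=\kappa a/(a+1)<t$. We use the isotropic line with $L=\log N$. On the disc $|\zeta|<R$, define $g=\log(R/|\zeta|)$ and the profile $\rho=\kappa(|\zeta|/R)^{1/a}$. Integration over this disc gives
\begin{equation}\label{eq:profile}
\int\rho\rd\mu=\tau R,\qquad
I:=\int\Big(\rho\log\frac\rho\kappa-\rho+\kappa\Big)\rd\mu=\frac{\kappa R}{(a+1)^2},\qquad
\tau R-\int g\rho\rd\mu=aI .
\end{equation}
Fix $R$ such that $\alpha/a<I<2$.

\emph{Step 1: the profile occurs somewhere.} Adding directions can only decrease $\Lambda_m$. We may therefore replace the sample by a Poisson process of intensity $(N+N^{2/3})p$, which contains it with high probability.

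Choose $\eta>0$ with $I<2-2\eta$. Within distance $1/L$ of a pole of the great circle on which $p$ is minimal, select $N^{2-2\eta-o(1)}$ centers $x$ at mutual distances at least $N^{\eta-1}$. Fix a tangent frame $e,e'$ at each. For a given center, the directions with crossing in $|\zeta|<R$ form a band of width $O(h)$ about $x^\perp$. On this band $p=(1+o(1))\min p$. By \eqref{eq:law}, these crossings form a Poisson process of intensity $(\kappa+o(1))L\mu$.

Fix a finite partition of the disc into annular sectors $V$. Let $E_x$ be the event that every $V$ contains exactly $\lfloor L\int_V\rho\rd\mu\rfloor$ crossings. Stirling's formula and Jensen's inequality give $\bP(E_x)\ge N^{-I-o(1)}$. Hence $\sum_x\bP(E_x)\to\infty$.

The bands of two distinct centers $x,x'$ overlap in area $O(h^2N^{1-\eta})$. The number $j$ of directions in the overlap is thus Poisson with mean $O(L^2N^{-\eta})=o(1)$. Given those directions, $E_x$ and $E_{x'}$ are independent. Each prescribed count is at most twice its mean, so comparing Poisson probabilities bounds the conditional probability of $E_x$ by $(1+o(1))2^j\bP(E_x)$. Since $\bE4^j\to1$, we have $\bP(E_x\cap E_{x'})\le(1+o(1))\bP(E_x)\bP(E_{x'})$, uniformly. By Chebyshev's inequality, some $E_x$ occurs with high probability.

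Now let the partition become finer sufficiently slowly with $N$. With high probability, we obtain a center $x$ whose crossings $\zeta_1,\dots,\zeta_k$ in the disc satisfy
\begin{equation}\label{eq:emp}
L^{-1}\sum_{i\le k}\delta_{\zeta_i}\longrightarrow\rho\mu\quad\text{weakly},\qquad k=(\tau R+o(1))L .
\end{equation}

\emph{Step 2: the polynomial.} Write $\theta=x\cos\vartheta+(e\cos\omega+e'\sin\omega)\sin\vartheta$. The great circle with crossing $\zeta_i$ is the zero set of the linear form
\[
\ell_i(\theta)=\sin\vartheta\cos(\omega+\arg\zeta_i)-h|\zeta_i|\cos\vartheta ,
\]
and $|\ell_i(z(\zeta))|=h|\zeta-\zeta_i|$. Let $l=\lfloor\tau N\rfloor$, let $P_l$ be the Legendre polynomial, and put
\[
Y=\sqrt{\frac{(l-k)!}{(l+k)!}}\;P_l^{(k)},\qquad q(\theta)=Y(x^\top\theta)\prod_{i\le k}\ell_i(\theta)\in\Pi_l\subset\Pi_m .
\]
The addition theorem for spherical harmonics and the formula $P_l^{(k)}(1)=(l+k)!/(2^kk!(l-k)!)$ give
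\begin{equation}\label{eq:legendre}
|Y(\cos\vartheta)\sin^k\vartheta|\le1,\qquad Y(1)\ge\frac{(l-k)^k}{2^kk!}.
\end{equation}

We first bound $q$ on $Z$. It vanishes on the first $k$ circles. All other circles have crossings of modulus at least $R$, so on them $w=h\cot\vartheta$ lies in $[-1/R,1/R]$. There, by \eqref{eq:legendre},
\[
|q(\theta)|\le\prod_{i\le k}\big|\cos(\omega+\arg\zeta_i)-w|\zeta_i|\big| .
\]
For $|y|\le1$, the mean of $\log|\cos(\cdot)-y|$ over a period is $-\log2$. The measure $\rho\mu$ is rotation invariant and has no atom at $0$. So \eqref{eq:emp}, upper semicontinuity and compactness of the range of $(\omega,w)$ imply
\begin{equation}\label{eq:small}
\log\|q\|_Z\le-k\log2+o(L).
\end{equation}

We next bound $\|q\|_\bS$ from below. On the isotropic line $x^\top z(\zeta)=1$, so $|q(z(\zeta))|=Y(1)\prod_ih|\zeta-\zeta_i|$. Average the logarithm of this identity over a circle $|\zeta|=\delta$, and use \eqref{eq:restrict} with $\tau$ in place of $t$. We get
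\[
\log\|q\|_\bS\ge\log\big(h^kY(1)\big)+\sum_{i\le k}\log\max(\delta,|\zeta_i|)-\tau L\delta .
\]
Since $h(l-k)\sim\tau L$ and $k\sim\tau RL$, Stirling's formula and \eqref{eq:legendre} show that the first term is at least $k(1-\log2R)-o(L)$. By \eqref{eq:emp}, the sum is at least $k\log R-L\int g\rho\rd\mu-o(L)$. In view of \eqref{eq:profile},
\[
\log\|q\|_\bS\ge-k\log2+(aI-\tau\delta-o(1))L .
\]
Comparing with \eqref{eq:small} gives $\Lambda_m\ge N^{aI-\tau\delta-o(1)}$. As $aI>\alpha$, a small $\delta$ completes the proof.
\end{proof}

\end{document}
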